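\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\I}{\Upsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Duality of association schemes on measure spaces]
{Duality of association schemes on measure spaces and non-Archimedean metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barg and Skriganov constructed association schemes with a complete duality theory from non-Archimedean metrics on Abelian groups. We characterize all commutative schemes with such a theory, on an arbitrary measure space and with no group or topology assumed. They are exactly the double limits of finite schemes whose multiplicities satisfy a tightness condition. In particular, each of them refines a partition into non-Archimedean spheres, and every scheme of finite measure is among them.

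The main step is a spectral dichotomy: either a commutative scheme is non-Archimedean, or one of its symmetrized adjacency operators has an absolutely continuous part.

As an application, we characterize the spectrally dual partitions of second countable locally compact Abelian groups. They exist if and only if the group and its dual are both zero-dimensional.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}
\subsection{Motivation}
The adjacency algebra of a finite commutative association scheme has two bases, the adjacency matrices $A_i$ and the projectors $E_j$ on their common eigenspaces. Delsarte's duality theory \cite{del73,bro89} rests on the relations
\begin{equation}\label{eq:dual}
A_i=\sum_j p_i(j)E_j,\qquad E_j=\sum_i q_j(i)A_i .
\end{equation}
Barg and Skriganov \cite{BS} defined schemes on measure spaces and asked how much of this theory survives. They obtained \eqref{eq:dual} for translation schemes that come from spectrally dual partitions of an Abelian group and its dual. Their main result \cite[Thms.~5.8, 5.10]{BS} says that the spheres defined by a chain of compact open subgroups form such a partition. In the opposite direction, they showed that spectrally dual partitions do not exist if one of the two groups is connected \cite[Prop.~5.1]{BS}. For schemes without a group, they left the second relation in \eqref{eq:dual} open even when the measure is finite \cite[Sect.~3.2]{BS}.

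Later work on infinite schemes starts from additional structure. Voit \cite{voit16,voit19} associated hypergroups with discrete and continuous schemes and obtained positive dual product formulas. Nakada \cite{nak25} described the adjacency algebras of schemes on compact spaces. Closest to our subject is the paper of Matsumoto, Ogawa, and Okuda \cite{MOO}, who developed Delsarte theory for projective limits of finite schemes and noted that some compact examples of \cite{BS} are of this form. These results do not decide which schemes satisfy \eqref{eq:dual}, or whether the non-Archimedean metric in \cite{BS} is unavoidable. We answer both questions.

\subsection{Overview of the results}
Call a scheme non-Archimedean if it has a doubly infinite chain of equivalence relations, each a union of classes and with cells of finite measure, that exhausts the space in one direction and resolves the classes in the other. Any two members of the chain define a finite scheme, called a section. Our main result, Theorem~\ref{thm:main}, states that \emph{a commutative scheme on a measure space satisfies \eqref{eq:dual} if and only if it is non-Archimedean and the multiplicities of its sections are tight.} Tightness means that, as the upper member of a section grows, a bounded number of eigenspaces carries all but an $\eps$ fraction of the dimension. Both conditions hold automatically when the measure is finite. Thus every scheme of finite measure has a duality theory, and comes from a profinite scheme of \cite{MOO}.

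The two halves of the chain are found by different methods. At small scales no spectral hypothesis is needed: every scheme is a limit of discrete quotients (Theorem~\ref{thm:small}). At large scales we prove that an infinite connected graph of a discrete symmetric scheme has an absolutely continuous spectral part (Theorem~\ref{thm:large}). For affine buildings this can be read from the Plancherel formula \cite{mac71,par06}. It is false for vertex-transitive graphs in general, as the lamplighter graph of Grigorchuk and \.Zuk shows \cite{GZ}. We use commutativity to construct, in the set of classes, a cone on which the adjacency operator acts as a convolution on $\Z^d$. This cone is an abstract version of the Weyl chamber of \cite{mac71}. For Gelfand pairs, a related passage from commutativity to geometry is due to Monod \cite{mon20}.

For Abelian groups we obtain a necessary and sufficient condition for a partition to have a spectral dual (Theorem~\ref{thm:groups}). It shows that every spectrally dual pair refines one of the pairs of partitions into spheres of \cite{BS}. It also extends to compact groups the theorem of Zinoviev and Ericson \cite{ZE}, which identifies spectrally dual partitions of finite groups with translation schemes.

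\smallskip\emph{Outline:} Section~\ref{sect:alg} treats adjacency algebras. Sections~\ref{sect:small} and~\ref{sect:large} deal with small and large scales and are independent of each other. The main theorem is proved in Section~\ref{sect:main} and applied to groups in Section~\ref{sect:groups}.

\smallskip\emph{Further questions:} We do not determine the remaining spectrum of a scheme that fails to be non-Archimedean. In particular, we do not know whether a connected graph of a discrete symmetric scheme can have singular continuous spectrum.

\smallskip\emph{Conventions:} Schemes are commutative unless stated otherwise. Sets and partitions are taken up to null sets. The symbol $\one_Y$ denotes both the indicator of $Y$ and multiplication by it. Results of \cite{BS} are numbered as in the arXiv version.

\section{Association schemes and their adjacency algebras}\label{sect:alg}
\subsection{Schemes on measure spaces}
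\begin{definition}\label{def:scheme}
Let $(X,\mu)$ be a nonzero $\sigma$-finite measure space. A \emph{scheme} $\cX$ is a finite or countable measurable partition $\{R_i,i\in\I\}$ of $X\times X$ such that
\begin{enumerate}
\item[(i)] the transpose of each class $R_i$ is a class $R_{i'}$;
\item[(ii)] $\mu\{y:(x,y)\in R_i\}=\mu_i$ for almost all $x$, where $0<\mu_i=\mu_{i'}<\infty$;
\item[(iii)] $\mu\{z:(x,z)\in R_i,(z,y)\in R_j\}=p_{ij}^k$ for almost all $(x,y)\in R_k$, where $p_{ij}^k=p_{ji}^k$.
\end{enumerate}
\end{definition}
In \cite{BS} these identities are required at every point. Every scheme of \cite{BS} therefore satisfies Definition~\ref{def:scheme} once its null classes are discarded. The reason for the weaker definition is explained at the end of Section~\ref{sect:groups}. A scheme with the counting measure is called \emph{discrete}. Merging $R_i$ with $R_{i'}$ for all $i$ gives a symmetric scheme, the \emph{symmetrization} of $\cX$.

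Fubini's theorem gives the usual relations
\begin{equation}\label{eq:p}
\mu_kp_{ij}^k=\mu_ip_{kj'}^i=\mu_jp_{i'k}^j,\qquad \sum_jp_{ij}^k=\mu_i,\qquad \sum_kp_{ij}^k\mu_k=\mu_i\mu_j .
\end{equation}
Let $A_i$ be the operator in $L_2(X)$ with kernel $\chi_i=\one_{R_i}$. Then $\|A_i\|\le\mu_i$, $A_i^*=A_{i'}$, and $A_iA_j=\sum_kp_{ij}^kA_k$, where the series converges in norm.

\subsection{Spectral projectors}
Let $\fM$ be the commutative von Neumann algebra generated by the $A_i$. Let $\cH$ be the Hilbert space of functions on $\I$ with $\|f\|^2=\sum_k\mu_k|f(k)|^2$. We view $f\in\cH$ also as a kernel, putting $f(x,y)=f(k)$ on $R_k$. The \emph{adjacency algebra} $\fA$ consists of the $T\in\fM$ that have a kernel $f_T\in\cH$. This means that $T\one_Y$ has kernel $f_T(x,y)\one_Y(y)$ whenever $0<\mu(Y)<\infty$. For such $Y$,
\begin{equation}\label{eq:HS}
\|T\one_Y\|_{HS}^2=\mu(Y)\|f_T\|^2 .
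\end{equation}

\begin{lemma}\label{lem:ideal}
The set $\fA$ is an ideal of $\fM$ containing all $A_i$, and $\|f_{ST}\|\le\|S\|\,\|f_T\|$ for $S\in\fM$, $T\in\fA$.
\end{lemma}
\begin{proof}
Clearly $A_i\in\fA$. If $T\in\fA$, then $A_iT$ has kernel $M_if_T$, where
\begin{equation}\label{eq:M}
(M_if)(k)=\sum_jp_{ij}^kf(j).
\end{equation}
With \eqref{eq:HS}, this proves the claim when $S$ is a polynomial in the $A_i$. By Kaplansky's density theorem, any $S\in\fM$ is the strong limit of a bounded net $S_\alpha$ of such polynomials. Then $S_\alpha T\one_Y\to ST\one_Y$ in the Hilbert--Schmidt norm. By \eqref{eq:HS} the kernels $f_{S_\alpha T}$ converge in $\cH$, and their limit is a kernel of $ST$ with the stated bound.
\end{proof}

Let $E\in\fA$ be a nonzero orthogonal projector and let $m=\|f_E\|^2$. Polarizing \eqref{eq:HS}, we see that
\[
\tau_E(S):=\frac{\langle f_{SE},f_E\rangle}{m}=\frac{\Tr(\one_YESE\one_Y)}{m\,\mu(Y)}
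\]
is a normal state on $\fM$. It is faithful on $\fM E$, because $\tau_E(S^*S)=\|f_{SE}\|^2/m$. Computing $\langle f_{SE},f_{A_k}\rangle$ in the same way, we get
\begin{equation}\label{eq:ker}
f_{SE}(k)=m\,\tau_E(A_k^*S)/\mu_k .
\end{equation}

Let $V_\infty=\bigcap_i\ker A_i$. Denote by $V_j$ the other maximal common eigenspaces of the $A_i$, by $E_j$ the projectors on them, and by $p_i(j)$ the eigenvalues. For discrete schemes, the next statement belongs to the Plancherel theory of hypergroups; see \cite{voit16}.

\begin{proposition}\label{prop:inv}
In every scheme, $E_j\in\fA$. Its kernel is $q_j(k)=m_j\overline{p_k(j)}/\mu_k$, where $m_j=\|f_{E_j}\|^2$.
\end{proposition}
\begin{proof}
If $p_i(j)\ne0$, then $E_j=p_i(j)^{-1}E_jA_i$. Apply Lemma~\ref{lem:ideal} and \eqref{eq:ker}.
\end{proof}
The space $V_\infty$ has to be excluded: by \eqref{eq:ker}, the projector on it lies in $\fA$ only if it is zero.

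\begin{definition}
A scheme \emph{admits spectral duality} if $L_2(X)=V_\infty\oplus\bigoplus_jV_j$.
\end{definition}
By Proposition~\ref{prop:inv}, this is equivalent to \eqref{eq:dual}, with the first series converging strongly and the second read as an equality of kernels. The Krein parameters are then defined as well. Indeed, the Schur product $E_i\circ E_j=\sum_lq_i(l)q_j(l)A_l$ converges in norm and is positive by Schur's product theorem. Hence it equals $\sum_kq_{ij}^kE_k$ with $q_{ij}^k\ge0$.

\section{Closed sets and discrete quotients}\label{sect:small}
\subsection{Quotient schemes}
Following \cite{zie05}, call a nonempty set $H\subset\I$ \emph{closed} if $H'=H$ and if $i,j\in H$, $p_{ij}^k>0$ imply $k\in H$. Call it \emph{bounded} if $\mu_H:=\sum_{i\in H}\mu_i<\infty$. In this case put $\Pi_H=\mu_H^{-1}\sum_{i\in H}A_i$.

We will use the standard fact that, for a measurable kernel with rows in $L_2(X)$, the map from $x$ to the row at $x$ is measurable and essentially separably valued.

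\begin{lemma}\label{lem:quot}
Let $H$ be bounded and closed. There is a countable partition of $X$ into \emph{cells} $C$ of measure $\mu_H$ such that $\bigcup_{i\in H}R_i=\bigcup_CC\times C$, and $\Pi_H$ is the operator of averaging over the cells. Let $\bar R_i$ be the set of pairs of cells $(C,D)$ such that $R_i\cap(C\times D)$ has positive measure. The distinct sets $\bar R_i$ form a discrete scheme $\cX/H$. On the range of $\Pi_H$, the operator $A_i$ is a positive multiple of the adjacency matrix of $\bar R_i$.
\end{lemma}
\begin{proof}
Let $\chi_H=\sum_{i\in H}\chi_i$. For $i\in H$, relations \eqref{eq:p} show that $\sum_{j\in H}p_{ij}^k$ equals $\mu_i$ if $k\in H$ and $0$ otherwise. So the unit vectors $u_x=\mu_H^{-1/2}\chi_H(x,\cdot)$ satisfy $\langle u_x,u_y\rangle=\chi_H(x,y)$ almost everywhere. The essential range of $x\mapsto u_x$ is therefore a countable orthonormal set. Its preimages are the required cells.

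On $C\times D$, the kernel of $\Pi_HA_i\Pi_H=\Pi_HA_i$ equals the density of $R_i$ in $C\times D$. By Lemma~\ref{lem:ideal}, this density equals $f_{\Pi_HA_i}(k)$ whenever $(C,D)\in\bar R_k$. Hence any two sets $\bar R_i,\bar R_k$ are equal or disjoint, and the density of $R_i$ is constant on $\bar R_i$. This proves the last assertion. It follows that $\bar R_i$ has constant finite valency, so it is the whole diagonal if $i\in H$. The remaining axioms follow on multiplying $A_i^*=A_{i'}$ and $A_iA_j=\sum_kp_{ij}^kA_k$ by $\Pi_H$.
\end{proof}

\subsection{Existence of small closed sets}
We first choose classes $k_n$ such that $p_{ll'}^{k_n}\to\mu_l$ for every $l$. For almost all $(x,y)\in R_k$ we have $\|\chi_l(x,\cdot)-\chi_l(y,\cdot)\|^2=2(\mu_l-p_{ll'}^k)$. Enumerate $\I$. There is a set $Y$ of positive measure on which the first $n$ of the maps $x\mapsto\chi_l(x,\cdot)$ vary by less than $1/n$. Let $k_n$ be a class that meets $Y\times Y$ in positive measure.

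Put $P_n=(A_{k_n}+A_{k_n}^*)/(2\mu_{k_n})$. By \eqref{eq:M} and \eqref{eq:p}, $P_n$ acts on kernels by a stochastic matrix that satisfies
\begin{equation}\label{eq:Pn}
\mu_lP_n(l,j)=\mu_jP_n(j,l),\qquad P_n(l,l)=p_{ll'}^{k_n}/\mu_l\to1 .
\end{equation}
In particular, $P_nf\to f$ for all $f\in\cH$. The next proof uses a second-order estimate in the spirit of Gleason's lemmas on Hilbert's fifth problem \cite{tao14}.

\begin{lemma}\label{lem:key}
Let $B=\pm(A_i+A_i^*)$ and $t>0$, and suppose that the spectral projector $E$ of $B$ for $[t,\infty)$ is nonzero. Then $H(E)=\{k:A_kE=\mu_kE\}$ contains $k_n$ for all large $n$, and it is bounded and closed.
\end{lemma}
\begin{proof}
Since $E\in\fM B$, we have $E\in\fA$. Its kernel is real and symmetric. Put $\tau=\tau_E$, $m=\|f_E\|^2$, and $e=f_E/m$. By \eqref{eq:ker}, $e(k)=\tau(A_k)/\mu_k\in[-1,1]$. The operator $S=I-A_k/\mu_k$ satisfies $\tau(S^*S)\le2-2e(k)$, so $H(E)=\{k:e(k)=1\}$. The valencies in this set sum to at most $\|e\|^2$. If $l,j\in H(E)$, then $\mu_l\mu_j=\tau(A_lA_j)=\sum_kp_{lj}^k\mu_ke(k)$, and \eqref{eq:p} forces $e(k)=1$ whenever $p_{lj}^k>0$.

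It remains to show that $\gamma_n:=1-e(k_n)=\tau(I-P_n)$ vanishes for large $n$. Suppose not, and pass to a subsequence with $\gamma_n>0$. Put $d_n=(e-P_ne)/\gamma_n$. By \eqref{eq:ker},
\[
d_n(k)=\frac{\tau(A_k^*(I-P_n))}{\mu_k\,\tau(I-P_n)} .
\]
Since $I-P_n\ge0$ and $BE\ge tE$, we get $|d_n|\le1$ and $|d_n(i)|\ge t/(2\mu_i)$. Likewise $e(i)\ne0$. Passing to a further subsequence, assume that $d_n\to d$ pointwise. Then
\begin{equation}\label{eq:pos}
\sum_l\mu_le(l)^2d(l)^2>0 .
\end{equation}

Let $f$ be the kernel of an element of $\fM E$. Almost everywhere,
\[
f(x,z)=m\int e(x,u)f(u,z)\,d\mu(u),\qquad m\|e(x,\cdot)-e(y,\cdot)\|^2=2-2e(x,y).
\]
The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:lip}
|f(l)-f(j)|\le(2m\gamma_n)^{1/2}\|f\|\quad\text{whenever }P_n(l,j)>0 .
\end{equation}
Fix $s$ and put $\phi=e^2d_s$, $w=e^2+d_s^2$. Applying \eqref{eq:lip} to $e$ and $d_s$, we get $|\phi(l)-\phi(j)|\le C\gamma_n^{1/2}(w(l)+w(j))$ whenever $P_n(l,j)>0$, with $C$ independent of $n$. By \eqref{eq:Pn},
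\begin{align*}
|\langle\phi,d_n\rangle|&=\frac1{2\gamma_n}\Big|\sum_{l\ne j}\mu_lP_n(l,j)(\phi(l)-\phi(j))(e(l)-e(j))\Big|\\
&\le C'\sum_l\mu_lw(l)(1-P_n(l,l)).
\end{align*}
The right-hand side tends to $0$, because $\sum_l\mu_lw(l)<\infty$. By dominated convergence, $\sum_l\mu_le(l)^2d_s(l)d(l)=0$. Letting $s\to\infty$, we contradict \eqref{eq:pos}.
\end{proof}

\begin{theorem}\label{thm:small}
Every scheme has bounded closed sets $H_0\supset H_{-1}\supset H_{-2}\supset\cdots$ such that the projectors $\Pi_{H_{-n}}$ increase to the projector on $V_\infty^\perp$.
\end{theorem}
\begin{proof}
List the nonzero projectors of Lemma~\ref{lem:key}, for all $i$, both signs, and rational $t$, as $E^{(0)},E^{(1)},\dots$, allowing repetitions. The sets $H_{-n}=\bigcap_{s\le n}H(E^{(s)})$ are nonempty, bounded, and closed. The projectors $\Pi_{H_{-n}}$ increase to a projector $\Pi\in\fM$ that vanishes on $V_\infty$ and dominates every $E^{(s)}$. Thus $\Pi(A_i+A_i^*)=A_i+A_i^*$ for all $i$, and so $\Pi P_nA_i=P_nA_i$. The kernels of $P_nA_i$ converge to that of $A_i$ in $\cH$. Lemma~\ref{lem:ideal} now gives $\Pi A_i=A_i$, whence $\ker\Pi=V_\infty$.
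\end{proof}

\section{Infinite graphs in discrete schemes}\label{sect:large}
In this section $\cX$ is a discrete symmetric scheme, and $R_1$ is a class whose graph is infinite and connected. Primes no longer denote transposition. Put $q=\mu_1$. Write $x\sim y$ for adjacency in this graph, $c(x,y)$ for the class of $(x,y)$, and $|i|$ for the graph distance between the points of a pair in $R_i$.

Regard the operators \eqref{eq:M} as matrices. If $c(x,y)=l$, then
\[
M_i(l,l')=\#\{v:\ c(y,v)=i,\ c(x,v)=l'\}.
\]
We have $M_iM_j=\sum_kp_{ij}^kM_k$, a finite sum, and $\mu_lM_i(l,l')=\mu_{l'}M_i(l',l)$. The matrix $M=M_1$ makes $\I$ an infinite connected graph of degree at most $q$, with distance $D$. Note that $M_i(l,l')>0$ implies $D(l,l')\le|i|$. The \emph{$i$-neighbors} of $l$ are the classes $l'$, counted with multiplicities $M_i(l,l')$.

\subsection{Valuations}
Order $\Z^d$, $d\ge0$, lexicographically. A \emph{valuation} is a map $\nu:\I\to\Z^d$ such that
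\begin{equation}\label{eq:val}
\max\{\nu(k):p_{ij}^k>0\}=\nu(i)+\nu(j)\quad\text{for all }i,j .
\end{equation}
Its \emph{rank} is the rank of the group generated by its values. The function $\nu(x,y)=\nu(c(x,y))$ is symmetric, vanishes on the diagonal, and satisfies the triangle inequality. In particular, $\nu\ge0$.

Write $[x,w,y]$ if $\nu(x,y)=\nu(x,w)+\nu(w,y)$. Write $k\preceq l$ if there is such a triple with $c(w,y)=k$ and $c(x,y)=l$. By the scheme axioms, a point $w$ with the same two classes then exists for every $(x,y)\in R_l$. The triangle inequality gives
\begin{equation}\label{eq:betw}
[x,w,y]\text{ and }[x,y,y']\quad\Longrightarrow\quad[x,w,y']\text{ and }[w,y,y'].
\end{equation}
Thus $\preceq$ is a preorder. By \eqref{eq:val}, any two classes have an upper bound.

Call $\nu$ \emph{tame} if, for some $k$, the differences $\nu(l')-\nu(l)$ with $l\succeq k$ and $M(l,l')>0$ take finitely many values. The zero valuation is tame. The next lemma is modeled on the monotonicity of the intersection numbers of distance-regular graphs \cite[Sect.~4.1]{bro89}.

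\begin{lemma}\label{lem:G}
For a tame valuation $\nu$ there are nonempty upward closed sets $G_1\supset G_2\supset\cdots$ of classes with the following properties.
\begin{enumerate}
\item[(a)] $G_{n+1}$ consists of the classes $c(x,y)$ such that $[x,w,y]$, $c(x,w)\in G_n$, and $c(w,y)\in G_1$ for some $w$. The neighbors of a class in $G_{n+1}$ lie in $G_n$.
\item[(b)] If $[x,w,y]$, $c(w,y)\in G_n$, and $v$ is at distance at most $n$ from $y$, then $[x,w,v]$.
\item[(c)] The multiset of differences $\nu(l')-\nu(l)$ over the $1$-neighbors $l'$ of $l$ is the same for all $l\in G_1$. Its support $S$ satisfies $S=-S$ and generates the same group as the values of $\nu$. In particular, the rank of $\nu$ is at most $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $[x,w,y]$, then for every $v$
\begin{equation}\label{eq:mono}
\nu(x,v)-\nu(x,y)\le\nu(w,v)-\nu(w,y),
\end{equation}
with equality if and only if $[x,w,v]$. Summing over $v\sim y$ shows that the function $\sigma(l)=\sum_{l'}M(l,l')(\nu(l')-\nu(l))$ is nonincreasing with respect to $\preceq$. By tameness, it attains its minimum over some set $\{l\succeq k\}$, say at $k_0$. Then $\sigma$ is constant on $G_1:=\{l\succeq k_0\}$. Hence \eqref{eq:mono} is an equality for all $v\sim y$ when $c(w,y)\in G_1$. This proves (b) for $n=1$. Taking $c(w,y)=k_0$, we also get the first claim in (c).

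Define $G_{n+1}$ by (a). It is nonempty by \eqref{eq:val}, upward closed by \eqref{eq:betw}, and contained in $G_n$. For a triple as in (a) and $v\sim y$ we have $[x,w,v]$, so $c(x,v)\succeq c(x,w)\in G_n$. This proves (a), and (b) follows by induction on $n$.

Reversing an edge that starts in $G_2$, we see that $S=-S$. Finally, let $l\in G_{|i|+1}$. By \eqref{eq:val}, $\nu(i)=\nu(l')-\nu(l)$ for some $i$-neighbor $l'$ of $l$. A shortest path from $l$ to $l'$ stays in $G_1$, so $\nu(i)$ is a sum of elements of $S$.
\end{proof}

Let $a_s$ be the multiplicity of $s\in S$ in the multiset in (c). Let $B_s$ be the matrix obtained from $M$ by keeping only the entries $(l,l')$ with $\nu(l')-\nu(l)=s$. Let $T_k$ be obtained from $M_k$ by keeping only the entries with $\nu(l')-\nu(l)=\nu(k)$. By \eqref{eq:val}, this difference is the largest one in every row of $M_k$.

A class $c(x,y)$ can be changed by moving either $x$ or $y$, and both moves are described by the same matrices. The next lemma compares them.

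\begin{lemma}\label{lem:grid}
\emph{(a)} Let $|i|\ge1$ and $l\in G_{|i|+1}$. There is an array $(l_{\alpha\beta})$, $0\le\alpha\le q$, $0\le\beta\le\mu_i$, with $l_{00}=l$, such that $(l_{\alpha\beta})_{\alpha\ge1}$ lists the $1$-neighbors of $l_{0\beta}$ for each $\beta$, $(l_{\alpha\beta})_{\beta\ge1}$ lists the $i$-neighbors of $l_{\alpha0}$ for each $\alpha$, and
\begin{equation}\label{eq:grid}
\nu(l_{\alpha\beta})-\nu(l_{\alpha0})=\nu(l_{0\beta})-\nu(l_{00}).
\end{equation}

\emph{(b)} The rows of $B_sB_{s'}$ and $B_{s'}B_s$ indexed by $G_2$ coincide.

\emph{(c)} For $k\in G_2$ and $s\in S$,
\begin{equation}\label{eq:top}
T_kB_s=\sum_{k':\,\nu(k')=\nu(k)+s}p_{k1}^{k'}\,T_{k'} .
\end{equation}
\end{lemma}
\begin{proof}
(a) Choose $[x,w,y]$ with $c(x,y)=l$, $c(x,w)\in G_1$, and $c(w,y)\in G_{|i|}$. Let $u_0=x$, and let $u_1,\dots,u_q$ be its neighbors. Let $v_0=y$, and let $v_1,\dots,v_{\mu_i}$ be the points with $c(y,v_\beta)=i$. Lemma~\ref{lem:G}(b), used first at $x$ and then at $y$, gives $[u_\alpha,w,v_\beta]$. Take $l_{\alpha\beta}=c(u_\alpha,v_\beta)$.

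(b) Use (a) with $i=1$. By \eqref{eq:grid}, the $(l,l')$ entries of both products count the pairs $\alpha,\beta\ge1$ with $\nu(l_{\alpha0})-\nu(l)=s$, $\nu(l_{0\beta})-\nu(l)=s'$, and $l_{\alpha\beta}=l'$.

(c) Fix $(x,w)\in R_l$. The $(l,l')$ entries of both sides count pairs $y\sim v$ with $c(w,y)=k$ and $c(x,v)=l'$. On the left we require $[x,w,y]$ and $\nu(x,v)-\nu(x,y)=s$. On the right we require $[x,w,v]$ and $\nu(w,v)-\nu(w,y)=s$. Both $c(w,y)$ and $c(w,v)$ lie in $G_1$, so these requirements are equivalent by Lemma~\ref{lem:G}(b).
\end{proof}

\subsection{Increasing the rank}
Equip each ball of radius $r\ge1$ in $\I$ with its center, the entries of the matrices $M_i$ for $|i|\le r$, and the differences of the values of $\nu$. A \emph{model} is a connected graph $\Omega$ with matrices $M_i$ and a function $\nu$, in which every ball is isomorphic to a ball of $\I$ centered in $G_n$, for every $n$.

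The balls of radius $r$ centered in $G_{r+1}$ have finitely many isomorphism types. By a diagonal argument, any sequence $(\I,l_n)$ with $l_n\in G_n$ has a subsequence that converges, ball by ball, to a rooted model. So does any sequence of rooted models. Local identities pass to models. Thus, in a model, the arrays of Lemma~\ref{lem:grid} exist at every vertex, the $B_s$ commute and have row sums $a_s$, and the relations $M=\sum_sB_s$, $M_iM_j=\sum_kp_{ij}^kM_k$, and \eqref{eq:top} hold.

By Dickson's lemma, there are finitely many minimal nonempty multisets of elements of $S$ with sum zero. Let $L$ bound their sizes. Then every sequence in $S$ with sum zero can be reordered into blocks of length at most $L$, each with sum zero.

\begin{lemma}\label{lem:rank}
If some level set of $\nu$ in some model is infinite, then there is a tame valuation of larger rank.
\end{lemma}
\begin{proof}
Let $\Phi=\{l\in\Omega:\nu(l)=\nu(o)\}$ be infinite. We construct a function that is not constant on a level set and whose increments look the same at all vertices. It will supply a new coordinate of the valuation.

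\emph{Step 1: a positive eigenfunction.} Put
\[
Z=\sum_{t=1}^L\ \sum_{s_1+\dots+s_t=0}B_{s_1}\cdots B_{s_t}.
\]
This nonnegative integer matrix commutes with $M$, preserves the level sets, and has a constant row sum $\zeta$. Since the $B_s$ commute, each $l\in\Phi$ can be reached from $o$ in at most $D(o,l)$ steps of $Z$.

Let $\lambda=\zeta+1$. For $y\in\Phi$, the function $f_y=\sum_{t\ge0}\lambda^{-t}Z^t\one_{\{y\}}$ satisfies $f_y(o)>0$ and $Zf_y=\lambda(f_y-\one_{\{y\}})$. Hence $f_y(l')\le\lambda f_y(l)$ when $Z(l,l')>0$. Let $y$ tend to infinity in $\Phi$ and take a subsequential limit of $f_y/f_y(o)$. We obtain $f$ with
\[
Zf=\lambda f,\qquad f(o)=1,\qquad 0\le f(l)\le\lambda^{D(o,l)} .
\]
For $K=2q\lambda$ the series $\sum_{t\ge0}K^{-t}M^tf$ converges pointwise. A multiple of its sum lies in the convex set
\[
\{g\ge0:\ g(o)=1,\ Mg\le Kg,\ Zg=\lambda g\}.
\]
The members of this set satisfy $K^{-D(o,l)}\le g(l)\le K^{D(o,l)}$, so it is compact under pointwise convergence. The continuous map $g\mapsto Mg/(Mg)(o)$ preserves it. The Schauder--Tychonoff theorem gives $g$ and $\kappa>0$ with
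\begin{equation}\label{eq:g}
g>0,\qquad g(o)=1,\qquad Mg=\kappa g,\qquad Zg=\lambda g .
\end{equation}

\emph{Step 2: constant increments.} We use an extremal argument of the kind familiar from the Choquet--Deny theorem \cite{CD}. Fix $\kappa$ and $\lambda$, and consider all triples $(\Omega,o,g)$, with $\Omega$ a model, that satisfy \eqref{eq:g}. Along an edge, $g$ changes by a factor of at most $\kappa$, so these triples form a sequentially compact family. For $|i|\ge1$ put
\[
F_i(l)=\sum_{l'}M_i(l,l')\frac{g(l')^2}{g(l)^2}\le\mu_i\kappa^{2|i|}.
\]
Choose $\eps_i>0$ with $\sum_i\eps_i\mu_i\kappa^{2|i|}<\infty$, put $F=\sum_i\eps_iF_i$, and take a triple that maximizes $F(o)$. Moving the root and rescaling $g$ shows that $F\le F(o)$ on $\Omega$.

Take an array at $l$ and write $g_{\alpha\beta}=g(l_{\alpha\beta})$. We have $\sum_{\alpha\ge1}g_{\alpha\beta}=\kappa g_{0\beta}$ for all $\beta\ge0$. By the Cauchy--Schwarz inequality,
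\begin{equation}\label{eq:CS}
\sum_{\alpha\ge1}\frac{g_{\alpha\beta}^2}{g_{\alpha0}}\ge\kappa\,\frac{g_{0\beta}^2}{g_{00}},
\end{equation}
with equality only if $g_{\alpha\beta}/g_{\alpha0}=g_{0\beta}/g_{00}$ for all $\alpha$. Summing over $\beta\ge1$ gives
\[
F_i(l)\le\sum_{l'}\frac{M(l,l')g(l')}{\kappa g(l)}F_i(l').
\]
The weights on the right sum to $1$. By the maximum principle $F$ is constant, so \eqref{eq:CS} is always an equality. Together with \eqref{eq:grid} and connectedness, this shows that the multiset of increments of $(\nu,\log g)$ from $l$ to its $i$-neighbors does not depend on $l$.

In particular, the values of $\log g$ lie in a finitely generated, hence free, subgroup of $\mathbb R$. Since $\lambda>\zeta$, there is $o'$ with $Z(o,o')>0$ and $g(o')>1$. Compose $\log g$ with a homomorphism of this subgroup to $\Z$ that is positive on $\log g(o')$. We obtain $h:\Omega\to\Z$ such that $h(o')>h(o)$ and the multisets of increments of $(\nu,h)$ do not depend on the vertex.

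\emph{Step 3: the new valuation.} Let $Q$ be a sum of products of the matrices $T_k$ and $B_s$. The number $\omega(Q)=\max\{h(l')-h(l):Q(l,l')>0\}$ does not depend on $l$. The function $\omega$ takes products to sums and sums to maxima. Define
\[
\tilde\nu(k)=(\nu(k),\omega(T_k))\in\Z^{d+1}.
\]
This is the lexicographically largest increment of $(\nu,h)$ in any row of $M_k$. The identity $M_iM_j=\sum_kp_{ij}^kM_k$ therefore shows that $\tilde\nu$ is a valuation. By \eqref{eq:top}, for $k\in G_2$ and $s\in S$,
\begin{equation}\label{eq:om}
\omega(T_k)+\omega(B_s)=\max\{\omega(T_{k'}):\ p_{k1}^{k'}>0,\ \nu(k')=\nu(k)+s\}.
\end{equation}
Hence $|\omega(T_{k'})-\omega(T_k)|\le\max_s|\omega(B_s)|$ for adjacent $k,k'\in G_2$. So $\tilde\nu$ has finitely many increments along edges that start in $G_3$. The relation $\preceq$ for $\tilde\nu$ implies that for $\nu$, so $G_3$ is upward closed for $\tilde\nu$. Thus $\tilde\nu$ is tame.

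By the choice of $o'$, there are $s_1,\dots,s_t\in S$ with $t\le L$, $\sum s_r=0$, and $\sum\omega(B_{s_r})>0$. Start from $k\in G_{L+1}$ and apply \eqref{eq:om} with $s_1,\dots,s_t$ in turn. We reach a class $k'$ with $\nu(k')=\nu(k)$ and $\omega(T_{k'})>\omega(T_k)$. Hence $\tilde\nu$ has larger rank than $\nu$.
\end{proof}

\subsection{A cone of classes and the continuous spectrum}
\begin{lemma}\label{lem:cone}
There are $d\ge1$, a finite generating set $S=-S$ of $\Z^d$, numbers $c_s=c_{-s}>0$, a set $U\subset\Z^d$, and orthonormal vectors $\varphi_z\in\cH$, $z\in U$, such that
\begin{equation}\label{eq:conv}
M\varphi_z=\sum_{s\in S}c_s\varphi_{z+s}\quad\text{for all }z\in U^\circ:=\{z\in U:z+S\subset U\}.
\end{equation}
Moreover, there are $z_0\in\Z^d\setminus\{0\}$ and $0<\delta<1$ such that, for all large real $t$, the set $U^\circ$ contains every lattice point $z$ with $|z-tz_0|\le\delta t$.
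\end{lemma}
\begin{proof}
By Lemma~\ref{lem:G}(c) we can choose a tame valuation $\nu$ of maximal rank. By Lemma~\ref{lem:rank}, all level sets in all its models are finite. The rank is positive, because for $\nu=0$ we have $G_n=\I$, and $\I$ itself is a model.

We claim that there is $R\ge1$ such that
\begin{equation}\label{eq:R}
\nu(l)=\nu(l'),\quad l\in G_{R+D(l,l')}\quad\Longrightarrow\quad D(l,l')\le R .
\end{equation}
Suppose that $l,l'$ violate this for a given $R$. The increments along a shortest path from $l$ to $l'$ lie in $S$ and sum to zero. By Lemma~\ref{lem:grid}(b), they can be taken in any order. So $l$ and $l'$ are joined by a sequence of classes with the same value of $\nu$ and with consecutive distances at most $L$. For each $t\le R$, one of these classes is at distance between $t$ and $t+L$ from $l$. If this happened for every $R$, a limit of the rooted graphs $(\I,l)$ would be a model with an infinite level set. This proves \eqref{eq:R}.

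We no longer need the order on the values. Identify the group they generate with $\Z^d$, with the Euclidean norm. Choose $C\ge1$ such that $|s|\le C$ for $s\in S$ and every $z\in\Z^d$ is a sum of at most $C|z|$ elements of $S$. Choose $b\in G_1$ with $z_0:=\nu(b)\ne0$; any upper bound of a class in $G_1$ and a class with nonzero value will do. By \eqref{eq:val} and Lemma~\ref{lem:G}(a), there are classes $l_1=b,l_2,\dots$ with
\[
l_n\in G_n,\qquad\nu(l_n)=nz_0,\qquad D(l_n,l_{n+1})\le|b| .
\]
Put $\eps=1/(8+8C|b|)$, take $N\ge2(R+1)/\eps$, and let
\[
W=\bigcup_{n\ge N}\{l:D(l,l_n)\le\eps n\}\subset G_1,\qquad W_z=\{l\in W:\nu(l)=z\}.
\]

Each $W_z$ has diameter at most $R$. Indeed, let $l,l'\in W_z$ belong to the balls with indices $n\ge n'$. Then $|z-nz_0|\le C\eps n$ and $|z-n'z_0|\le C\eps n$, so $n-n'\le2C\eps n$. Hence $D(l,l')\le2\eps n+2C|b|\eps n=n/4$. Since $l\in G_{\lceil n/2\rceil}$ and $n\ge4R$, \eqref{eq:R} applies.

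Let $U$ be the set of $z$ such that $|z-nz_0|\le\eps n/(2C)$ for some $n\ge N$. For such $z$, a path from $l_n$ with at most $\eps n/2$ suitable increments ends in $W_z$. So $W_z$ is finite and nonempty. All its neighbors lie in $W$, because $\eps n/2+R+1\le\eps n$. Thus each class in $W_z$ has exactly $a_s$ of its $1$-neighbors in $W_{z+s}$.

Put $w_z=\sum_{l\in W_z}\mu_l$. For $z\in U^\circ$ we obtain $M\one_{W_z}=\sum_sa_{-s}\one_{W_{z+s}}$. The self-adjointness of $M$ gives $w_za_s=w_{z+s}a_{-s}$. Hence \eqref{eq:conv} holds with $\varphi_z=w_z^{-1/2}\one_{W_z}$ and $c_s=(a_sa_{-s})^{1/2}$. We can take $\delta=\eps/(4C)$.
\end{proof}

\begin{theorem}\label{thm:large}
If the graph of a class of a discrete symmetric scheme has an infinite connected component, then its adjacency operator has a nonzero absolutely continuous part.
\end{theorem}
\begin{proof}
The component inherits a symmetric scheme, so we may assume that the graph is connected. The operator $M$ in $\cH$ is unitarily equivalent to the restriction of $A_1$ to the functions of the form $y\mapsto f(c(x_0,y))$. It therefore suffices to consider $M$. We use Cook's method \cite[Sect.~XI.3]{RS}.

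Let $\Delta$ be convolution with $(c_s)$ in $\ell_2(\Z^d)$. Its symbol is $\eta(\theta)=\sum_sc_s\cos(s\cdot\theta)$. Define $J:\ell_2(\Z^d)\to\cH$ by $J\psi=\sum_{z\in U}\psi(z)\varphi_z$. By \eqref{eq:conv}, the bounded operator $MJ-J\Delta$ vanishes on $\ell_2(U^\circ)$.

We have $\nabla\eta(0)=0$, and the Hessian of $\eta$ at $0$ is negative definite. Hence $\nabla\eta(\theta_0)=vz_0$ for some small $\theta_0$ and some $v>0$. Take a smooth function $\phi\ne0$ supported so close to $\theta_0$ that $|\nabla\eta-vz_0|\le\delta v/2$ on its support. Put
\[
\psi_t(z)=\int e^{\mathrm i(z\cdot\theta-t\eta(\theta))}\phi(\theta)\,d\theta,\qquad\text{so that }\psi_t=e^{-\mathrm it\Delta}\psi_0 .
\]
If $t$ is large and $z\notin U^\circ$, then $|z-tvz_0|>\delta vt$. The gradient of the phase then has norm at least $|z-tvz_0|/2$, which is at least a fixed multiple of $|z|+t$. Repeated integration by parts gives $\psi_t(z)=O((|z|+t)^{-p})$ for every $p$. Hence the norm of $\psi_t$ outside $U^\circ$ is $O(t^{-2})$.

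It follows that the derivative of $e^{\mathrm itM}J\psi_t$ is integrable on $[0,\infty)$, so this vector has a limit $\psi_+$ as $t\to\infty$. Since $J$ is isometric on $\ell_2(U)$, for all real $u$ we have
\[
\langle e^{-\mathrm iuM}\psi_+,\psi_+\rangle=\lim_{t\to\infty}\langle J\psi_{t+u},J\psi_t\rangle=\langle e^{-\mathrm iu\Delta}\psi_0,\psi_0\rangle .
\]
Thus the spectral measure of $\psi_+$ is a positive multiple of the image of $|\phi|^2d\theta$ under $\eta$. It is absolutely continuous, because $\nabla\eta\ne0$ on the support of $\phi$.
\end{proof}

\section{Non-Archimedean schemes and duality}\label{sect:main}
We return to an arbitrary scheme $\cX$.
\begin{definition}
A \emph{chain} is a family of bounded closed sets $H_n\subset H_{n+1}$, $n\in\Z$, not necessarily distinct, such that $\bigcup_nH_n=\I$ and $\Pi_{H_n}$ tends strongly to the projector on $V_\infty^\perp$ as $n\to-\infty$. A scheme that has a chain is called \emph{non-Archimedean}.
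\end{definition}
A chain defines, off a null set, the non-Archimedean pseudometric
\[
\rho(x,y)=\inf\{2^n:\ x,y\text{ lie in the same cell of }H_n\}.
\]
It is constant on every class, so $\cX$ refines the partition into spheres of $\rho$.

For $m<n$, restrict $\cX/H_m$ to the cells of $H_m$ inside one cell of $H_n$. The result is a finite scheme $\cY_{m,n}$, the \emph{section}. It has $|\cY_{m,n}|=\mu_{H_n}/\mu_{H_m}$ points, and its parameters do not depend on the chosen cell. Each $\cX/H_m$ is an increasing union of sections, and $\Pi_{H_m}A_i\to A_i$ as $m\to-\infty$. In this sense $\cX$ is a double limit of finite schemes.

\begin{theorem}\label{thm:dich}
The following properties of a scheme are equivalent:
\begin{enumerate}
\item[(a)] it is non-Archimedean;
\item[(b)] each $A_i$ has an orthonormal basis of eigenfunctions;
\item[(c)] no operator $A_i+A_i^*$ has a nonzero absolutely continuous part.
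\end{enumerate}
\end{theorem}
\begin{proof}
If $i\in H_n$, then $A_i$ is a direct sum, over the cells of $H_n$, of normal Hilbert--Schmidt operators. So (a) implies (b). Since $A_i$ is normal, (b) implies (c).

Assume (c), and take $H_n$, $n\le0$, from Theorem~\ref{thm:small}. On the range of $\Pi_{H_0}$, the operator $A_i+A_i^*$ is a positive multiple of the adjacency matrix of the class $\bar R_i\cup\bar R_{i'}$ in the symmetrization of $\cX/H_0$. By Theorem~\ref{thm:large}, this graph has finite components. They define an equivalence relation $Q_i$ that is a union of classes of $\cX/H_0$.

The relations $Q_i$ commute, since the scheme is commutative. Enumerate $\I$. The composition of the first $n$ of the $Q_i$ (all of them if $n>|\I|$) is again an equivalence relation with finite equivalence classes, and a union of classes of the scheme. Let $H_n$ consist of the $k$ for which $\bar R_k$ lies in this relation. These sets are bounded and closed, contain $H_0$, and increase to $\I$.
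\end{proof}

\emph{Remark:} Commutativity cannot be dropped. Take an infinite finitely generated torsion group \cite{gol64}, with one class $\{(x,xg)\}$ for each element $g$. All adjacency operators have finite order, so (b) holds. But the group is not an increasing union of finite subgroups, so (a) fails.

\smallskip
The \emph{multiplicities} of a finite scheme are the dimensions of its maximal common eigenspaces. Call a chain \emph{tight} if for every $m$ and $\eps>0$ there is $N$ such that, for all $n>m$, the $N$ largest multiplicities of $\cY_{m,n}$ sum to at least $(1-\eps)|\cY_{m,n}|$. (If there are fewer than $N$, take all of them.) We can now state the main result.

\begin{theorem}\label{thm:main}
A scheme on a measure space admits spectral duality if and only if it is non-Archimedean and has a tight chain. In this case every chain is tight.
\end{theorem}
\begin{proof}
Spectral duality implies (b) of Theorem~\ref{thm:dich}, and so a chain exists. It remains to show that, for any given chain, spectral duality is equivalent to tightness.

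Each $V_j$ is either contained in the range of $\Pi_{H_m}$ or orthogonal to it, and the union of these ranges is dense in $V_\infty^\perp$. So spectral duality holds if and only if, for every $m$, the projector $\Pi=\Pi_{H_m}$ is the sum of the $E_j\le\Pi$.

Fix $m$, and call $\tau_\Pi(P)$ the weight of a projector $P\in\fM\Pi$. Let $\sigma_N$ be the sum of the $N$ largest weights of the $E_j\le\Pi$. The state $\tau_\Pi$ is normal and faithful on $\fM\Pi$, so the $E_j\le\Pi$ sum to $\Pi$ if and only if $\sigma_N\to1$.

For $n>m$, the operators $\Pi A_i$, $i\in H_n$, span a copy of the adjacency algebra of $\cY_{m,n}$. Computing $\tau_\Pi$ with $Y$ a cell of $H_n$, we see that the weights of its primitive idempotents are the multiplicities divided by $|\cY_{m,n}|$. Let $\sigma_N(n)$ be the sum of the $N$ largest of these weights. The algebras increase with $n$, so their primitive idempotents form a locally finite tree, and $\sigma_N(n)$ is nonincreasing in $n$. The nonzero limits of the idempotents along the infinite branches are exactly the $E_j\le\Pi$. In particular, $\sigma_N(n)\ge\sigma_N$.

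Conversely, choose $N$ heaviest idempotents at each level. Pass to a subsequence of levels along which their ancestors at every fixed level stabilize. We obtain at most $N$ branches whose idempotents have total weight at least $\inf_n\sigma_N(n)$ at every level. By normality, the same bound holds for their limits. Thus $\sigma_N=\inf_n\sigma_N(n)$, and the condition $\sigma_N\to1$ for every $m$ is tightness.
\end{proof}

\begin{corollary}\label{cor:finite}
Every scheme with $\mu(X)<\infty$ admits spectral duality. It has a chain with $H_1=\I$, and each $V_j$ is the pullback of an eigenspace of one of the finite schemes $\cX/H_m$.
\end{corollary}
\begin{proof}
Extend the sequence of Theorem~\ref{thm:small} by $H_n=\I$ for $n\ge1$. For each $m$ there are only finitely many distinct sections $\cY_{m,n}$, so the chain is tight. Each $V_j$ lies in the range of some $\Pi_{H_m}$.
\end{proof}

\emph{Example:} In a metric scheme of \cite{BS}, the primitive idempotents of a section are the differences of consecutive averaging operators, together with the projector on the constants. The $N$ largest multiplicities then sum to at least $(1-2^{-N})|\cY_{m,n}|$, so the chain is tight. On the other hand, partition a countably infinite Abelian torsion group into single elements. The resulting translation scheme is non-Archimedean, but all multiplicities of its sections equal $1$. So tightness is a separate condition.

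\section{Spectrally dual partitions of Abelian groups}\label{sect:groups}
Let $X$ be a second countable locally compact Abelian group, possibly compact or discrete, with Haar measure $\mu$ and dual group $\hat X$. We consider finite or countable partitions $\cN=\{N_i\}$ into blocks of finite positive measure that are permuted by inversion. Let $\Lambda_2(\cN)$ be the space of $L_2$ functions that are constant on the blocks. As in \cite{BS}, partitions $\cN$ of $X$ and $\hat\cN$ of $\hat X$ are \emph{spectrally dual} if the Fourier transform $f\mapsto\tilde f$ maps $\Lambda_2(\cN)$ onto $\Lambda_2(\hat\cN)$. Write $\chi_i=\one_{N_i}$ and $R_i=\{(x,y):x-y\in N_i\}$.

\begin{theorem}\label{thm:groups}
A partition $\cN$ has a spectral dual if and only if
\begin{enumerate}
\item[(i)] the sets $R_i$ form a scheme;
\item[(ii)] there are compact open subgroups $X_n\subset X_{n+1}$, $n\in\Z$, each a union of blocks, with $\bigcap_nX_n=\{0\}$ and $\bigcup_nX_n=X$; and
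\item[(iii)] the chain $H_n=\{i:N_i\subset X_n\}$ is tight.
\end{enumerate}
In this case the annihilators $X_n^\perp$ are unions of blocks of $\hat\cN$. The group $X$ supports a spectrally dual pair if and only if both $X$ and $\hat X$ are zero-dimensional.
\end{theorem}
\begin{proof}
Suppose first that (i) holds. Let $H$ be bounded and closed, and put $N_H=\bigcup_{i\in H}N_i$. Since $\Pi_H$ is a projector, the continuous function $t\mapsto\mu(N_H\cap(N_H+t))$ equals $\mu_H\one_{N_H}$ almost everywhere. So it takes only the values $0$ and $\mu_H$. Hence $N_H$ coincides with its stabilizer up to a null set, and this stabilizer is an open subgroup of finite measure, which is compact. The Fourier transform turns $\Pi_H$ into multiplication by the indicator of the annihilator. It follows that the sequences in (ii) correspond exactly to the chains with $\Pi_{H_n}\to I$ as $n\to-\infty$.

Now let $\hat\cN$ be a spectral dual of $\cN$. The functions $\tilde\chi_i$ are bounded and lie in $\Lambda_2(\hat\cN)$, and so do their products. Thus $\chi_i*\chi_j\in\Lambda_2(\cN)$, which gives (i). The Fourier transform turns $A_i$ into multiplication by $\tilde\chi_i$, which is constant on each block of $\hat\cN$. So the scheme admits spectral duality. The $\tilde\chi_i$ span a dense subspace of $\Lambda_2(\hat\cN)$, so they cannot all vanish on a block, and $V_\infty=0$. Theorem~\ref{thm:main} gives (ii) and (iii). The Fourier transform of $\one_{X_n}$ is a multiple of $\one_{X_n^\perp}$, so $X_n^\perp$ is a union of blocks.

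Conversely, (i)--(iii) imply $V_\infty=0$ and $L_2(X)=\bigoplus_jV_j$. The projector $E_j$ becomes multiplication by the indicator of
\[
\hat N_j=\{\xi:\tilde\chi_i(\xi)=p_i(j)\text{ for all }i\}.
\]
These sets partition $\hat X$ and are permuted by inversion. By Proposition~\ref{prop:inv}, $\one_{\hat N_j}$ is the Fourier transform of $\sum_kq_j(k)\chi_k\in\Lambda_2(\cN)$. So $\hat N_j$ has finite measure, and the image of $\Lambda_2(\cN)$ contains $\Lambda_2(\hat\cN)$. The reverse inclusion holds because each $\tilde\chi_i$ is constant on each $\hat N_j$.

Finally, under (ii) the subgroups $X_n$ and $X_n^\perp$ are neighborhood bases at the identities of $X$ and $\hat X$, so both groups are zero-dimensional. If both are zero-dimensional, van Dantzig's theorem gives decreasing bases of compact open subgroups $X_0\supset X_{-1}\supset\cdots$ in $X$ and $X_0^\perp\supset Y_1\supset Y_2\supset\cdots$ in $\hat X$. Put $X_n=Y_n^\perp$ for $n\ge1$. The partitions into spheres generated by the $X_n$ and by the $X_n^\perp$ are spectrally dual, because the indicators of these subgroups span dense subspaces of the two spaces $\Lambda_2$. This is the construction of \cite[Thm.~5.8]{BS}.
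\end{proof}

For instance, $\Z\times\Z_p$, where $\Z_p$ is the group of $p$-adic integers, has no spectrally dual partitions, although it is zero-dimensional and its dual is not connected.

\begin{corollary}
A partition of a compact group $X$ has a spectral dual if and only if it defines a scheme and no nonzero translation preserves all its blocks.
\end{corollary}
\begin{proof}
A translation that preserves all blocks lies in every subgroup $X_n$ in (ii), so the conditions are necessary. Conversely, Corollary~\ref{cor:finite} gives a tight chain, and hence subgroups $X_n$. Each $\chi_i$ is the limit of its averages over $X_n$ as $n\to-\infty$, so it is invariant under $\bigcap_nX_n$. This intersection is therefore trivial, and Theorem~\ref{thm:groups} applies.
\end{proof}

\emph{Remark:} The words ``almost all'' in Definition~\ref{def:scheme} are needed here. Let $X=\prod_{n\ge1}\Z/4^n\Z$. For a finite set $F$, let $N_F$ consist of the points whose set of zero coordinates is $F$. By the Borel--Cantelli lemma, these blocks partition $X$ up to a null set. The space $\Lambda_2(\cN)$ is the closed span of the indicators of the subgroups $\{x:x_n=0\text{ for }n\in F\}$. So $\cN$ is spectrally dual to the partition of $\hat X$ by supports. However,
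\[
\mu(N_\emptyset\cap(N_\emptyset+t))=\prod_{t_n=0}(1-4^{-n})\prod_{t_n\ne0}(1-2\cdot4^{-n})
\]
takes uncountably many values. No distribution of the null set among the blocks makes this function constant on each of them. Thus \cite[Thm.~4.9]{BS}, which derives a scheme from any spectrally dual pair, should be understood almost everywhere. The explicit schemes constructed in \cite{BS} are not affected.

\end{document}
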